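\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Symmetric Functions, Positive Integrals\\ and the Two-Component Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scalar product in which Schur functions are orthogonal and their squared norms are content products of a function $r$. Matrix models express it as an integral when $r$ has an integer zero. We treat strictly positive $r$ and ask for a probability measure. We construct such measures from planar charges of two signs, and prove that all representable $r$ with square integrable tails arise in this way. We give explicit necessary and sufficient conditions for two families. In particular a measure exists for the norms $(z)_\lambda(z')_\lambda$ with any admissible $z,z'$, real or complex.
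\end{abstract}

\section{Introduction}

We want to know when the scalar product of symmetric functions introduced by Orlov \cite{Or} is an integral against a probability measure, in the case where no matrix size is available.

{\bf Symmetric functions}. Regard the Schur functions $s_\lambda$ as polynomials in independent complex variables $p=(p_1,p_2,\dots)$, the power sums. For $r:\Z\to(0,\infty)$ and $n\in\Z$ put
\begin{equation}
\langle s_\lambda,s_{\tilde\lambda}\rangle_{r,n}=\delta_{\lambda\tilde\lambda}\,r_\lambda(n),\qquad
r_\lambda(n)=\prod_{(i,j)\in\lambda}r(n+j-i).
\end{equation}
We call $r$ {\em representable} if for each $n$ there is a probability measure $\mu_n$ on $\mathbb C^\infty$ with $\langle f,g\rangle_{r,n}=\int f\bar g\,d\mu_n$. The hypergeometric Toda tau function of \cite{OS,Or} is then the series of moments of $\mu_n$:
\[
\sum_\lambda r_\lambda(n)s_\lambda({\bf t})s_\lambda({\bf t}^*)=\int e^{\sum_m(t_mp_m+t_m^*\bar p_m)}d\mu_n .
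\]
We write $r(k)=w(k)/w(k-1)$ and call $w$ the {\em weight}.

{\bf Random matrices}. The $n$-fold integral of \cite{Or} requires $r(0)=0$. It is the normal matrix model, and $w(0),w(1),\dots$ are the moments of its radial measure; see also \cite{HO,OSh}. Later ensembles \cite{AB,KK} and matrix integrals for rational $r$ \cite{BH} also have a matrix size, which produces a zero of the content function. For $r$ without zeroes, \cite{Or} gives a Gaussian measure when $r\equiv1$. We know of no existence criterion in the literature for such $r$.

{\bf Coulomb gases}. The two-component plasma at the free fermion temperature was solved by Gaudin \cite{Ga} and by Cornu and Jancovici \cite{CJ}. Loutsenko and Spiridonov \cite{LS} and Zabrodin \cite{Za} identified grand partition functions of gases near a conductor with tau functions. For a radial potential the gas of \cite{Za} gives a monotone $r$. Our Proposition \ref{P1} is an easy application of the same free fermion method: a rotation invariant plasma represents the weights
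\begin{equation}\label{cf}
w(k)=c_1x_1^k+\cfrac{1}{c_2x_2^{-k}+\cfrac{1}{c_3x_3^k+\cdots}},\qquad c_j\ge0,\quad x_1\ge x_2\ge\cdots>0 .
\end{equation}

{\bf Results}. The main results are the following three.
\begin{itemize}
\item Let $w(k)=\int x^kd\nu_+$ and $1/w(-k-1)=\int x^kd\nu_-$ for $k\ge0$, with positive measures $\nu_\pm$. Then $r$ is representable if
\[
\int x^{-\sigma}d\nu_+\int x^{\sigma-1}d\nu_-\le1\quad\mbox{for some }\sigma\in[0,1].
\]
For $L^2$ densities with bounded support the condition is also necessary (Proposition \ref{P2}). The normal matrix model is the limit $\nu_-=0$.
\item A positive rational $r$ of degree at most two is representable if and only if $r(k)\le r(\infty)$ for all $k$ (Proposition \ref{P3}).
\item If the two tails of $w$ are moments of real $L^2$ functions with bounded support, then $r$ is representable if and only if $w$ is a limit of fractions (\ref{cf}) (Proposition \ref{P4}). Nothing is assumed about the measures $\mu_n$.
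\end{itemize}
We do not prove the last statement for all bounded $r$; see Subsection \ref{conj}.

\section{Symmetric functions and free fermions}

\subsection{Maya diagrams and weights \cite{Mac,JM}}

{\bf Maya diagrams}. A Maya diagram of charge $n$ is a set $S=\{n+\lambda_i-i:i\ge1\}$. We write $s_S=s_\lambda$, and $S=\Omega_n$ if $\lambda=0$. The vectors $|S\rangle$ form a basis of the Fock space. Up to sign, the fermion $\psi_k$ adds the site $k$ and $\psi_k^*$ removes it. Under $|S\rangle\leftrightarrow s_S$, multiplication by $p_m$ becomes $H_{-m}=\sum_k\psi_{k+m}\psi_k^*$. In Frobenius notation $\lambda=(\alpha|\beta)$,
\begin{equation}\label{frob}
r_\lambda(n)=\prod_i\frac{w(n+\alpha_i)}{w(n-1-\beta_i)} .
\end{equation}

{\bf Weights}. Degenerate cases occur in the proofs. We therefore allow as a weight any sequence $w(k)=u_1(k)/u_0(k)\in\mathbb R\cup\{\infty\}$, where the vectors $u(k)=(u_1,u_0)^T$ are nonzero, $u_0(k)=1$ for $k\gg0$, and $u_1(k)=1$ for $k\ll0$. The numbers
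\[
U(S)=\prod_{k\in S}u_1(k)\prod_{k\notin S}u_0(k)
\]
are determined by $w$ up to a common factor, and are not all zero. We call $w$ representable if, for some choice of the factor, there are finite positive measures $\mu_n$ (possibly zero) such that
\begin{equation}\label{rep}
\int s_S\bar s_{S'}\,d\mu_n=\delta_{SS'}U(S)\qquad\mbox{for all $S,S'$ of charge $n$.}
\end{equation}
This forces $0\le w\le\infty$. By (\ref{frob}) it agrees with the earlier definition when $0<w<\infty$.

Representability is preserved by the shift $w(k)\to w(k+1)$, by the scaling $w(k)\to cx^kw(k)$ with $c,x>0$, and by the reflection $w(k)\to1/w(-k)$. The reflection comes from $p\to-p$.

\subsection{Three lemmas on positive measures}

\begin{lemma}\label{L1}
If all moments $\int s_\lambda\bar s_{\tilde\lambda}\,d\mu^{(j)}$ of a sequence of finite measures converge, the limits are the moments of a finite measure.
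\end{lemma}

\pf The products $s_\lambda\bar s_{\tilde\lambda}$ span the polynomials $f(p,\bar p)$. So $\int|f|^2d\mu^{(j)}$ is bounded for each $f$. This gives tightness and uniform integrability, and any weak limit point has the required moments. \qed

\begin{lemma}\label{L2}
Let $w$ be representable, $w(n)\ne0$ and $w(n-1)\ne\infty$. Then $U(\Omega_n)>0$. If moreover $w(k)$ and $1/w(-k)$ are $O(R^k)$ as $k\to+\infty$, then $w(n)\le Rw(n-1)$.
\end{lemma}

\pf If $U(S)>0$ for some $S$ of charge $l$, then $\mu_l\ne0$, so $U(\Omega_l)>0$. Choose such an $l$ nearest to $n$. If $l<n$, the diagram $\Omega_l\cup\{n\}$ contradicts the choice. If $l>n$, the diagram $\Omega_l\setminus\{n-1\}$ does. Hence $l=n$.

Now let $0<q<1/R$. A partition has at most $|\lambda|^{1/2}$ hooks in (\ref{frob}), so $\sum q^{|\lambda|}r_\lambda(n)<\infty$. By the Cauchy identity $\sum_mq^m|p_m|^2/m$ is finite $\mu_n$-almost everywhere. The dual Cauchy identity converges in $L^1(\mu_n)$, and only self-conjugate partitions survive the integration:
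\[
0<\int e^{-\sum_mq^m|p_m|^2/m}d\mu_n=\sum_\lambda(-q)^{|\lambda|}\int s_\lambda\bar s_{\lambda'}d\mu_n
=U(\Omega_n)\prod_{j\ge0}\Big(1-q^{2j+1}\frac{w(n+j)}{w(n-1-j)}\Big).
\]
So the factor with $j=0$ has no zero for $0<q<1/R$. \qed

The next lemma shows that the non-existence statements of Propositions \ref{P2} and \ref{P3} hold for each $n$ separately.

\begin{lemma}\label{L3}
Let $r>0$ have finite limits at $\pm\infty$. If $\mu_n$ exists for one $n$, then $r$ is representable.
\end{lemma}

\pf Take $u_0(k)=1$ for $k\ge0$ and $u_1(k)=1$ for $k<0$. Make the vectors $|S\rangle$ orthogonal, with squared norms $U(S)$. Put $\rho=r(+\infty)^{1/2}$ and
\[
\Psi_J^{(m)}=J^{-1/2}\sum_{J<j\le2J}w(j)^{-1/2}\psi_{j+m}.
\]
Then $[H_{-m},\Psi_J^{(l)}]=\Psi_J^{(l+m)}$. For a fixed finite combination $v$ of basis vectors, as $J\to\infty$,
\[
\|\Psi_J^{(0)}v\|\to\|v\|,\qquad \|\Psi_J^{(m)}v-\rho^m\Psi_J^{(0)}v\|\to0 .
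\]
Hence $f(H_{-m})\Psi_J^{(0)}v-\Psi_J^{(0)}f(H_{-m}+\rho^m)v\to0$ for each polynomial $f$. Let $\Phi_J$ be the polynomial corresponding to $\Psi_J^{(0)}|\Omega_{n-1}\rangle$. Translate the measure $|\Phi_J|^2d\mu_n$ by $p_m\to p_m-\rho^m$. Its moments converge to those required for charge $n-1$, so $\mu_{n-1}$ exists by Lemma \ref{L1}. The reflection gives $\mu_{n+1}$. \qed

\section{Integral representations for $r$ without zeroes}

\subsection{Two-component plasma}

Matrices act on the vectors $u(k)$ site by site, hence on weights by fractional linear maps. Put
\[
E_+(c,x)=\begin{pmatrix}1&cx^k\\0&1\end{pmatrix},\qquad
E_-(c,x)=\begin{pmatrix}1&0\\cx^{-k}&1\end{pmatrix}.
\]
Let $\omega_l$ be the weight with $u(k)=(1,0)^T$ for $k<l$ and $u(k)=(0,1)^T$ for $k\ge l$. A {\em plasma weight} is a pointwise limit in $[0,\infty]^{\Z}$ of the continued fractions
\begin{equation}\label{fin}
E_{\epsilon_1}(c_1,x_1)\cdots E_{\epsilon_J}(c_J,x_J)\,\omega_l,\qquad c_j\ge0,\quad x_1>\dots>x_J>0 .
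\end{equation}
Coinciding $x_j$ are obtained as limits.

Take $l=0$, and put $N_j$ charges of sign $\epsilon_j$ on the circle $|z|^2=x_j$. List all the charges $z_i$, with signs $e_i$, starting from the outer circle. Consider the measure
\begin{equation}\label{gas}
\prod_j\frac{c_j^{N_j}}{N_j!}\prod_{i<i'}|z_i-z_{i'}|^{2e_ie_{i'}}\prod_{e_i=-1}|z_i|^2\prod_i\frac{d\arg z_i}{2\pi}.
\end{equation}
Sum it over all $N_j$ with total charge $n$, and let $\mu_n$ be its image under $p_m=\sum_ie_iz_i^m$.

\begin{prop}\label{P1}
These measures represent the weight (\ref{fin}) with $l=0$. Every plasma weight with $0<w<\infty$ is representable.
\end{prop}

\pf Put $\psi^+(z)=\sum\psi_kz^k$ and $\psi^-(z)=\sum\psi_k^*z^{-k}$. The bosonization rules \cite{JM} give
\[
\langle S|\psi^{e_1}(z_1)\cdots\psi^{e_N}(z_N)|\Omega_0\rangle=\pm s_S(p)\prod_{i<i'}(z_i-z_{i'})^{e_ie_{i'}}\prod_{e_i=-1}z_i .
\]
The Laurent series converges on the circles, since opposite charges lie on different ones. Each of its monomials sends $|\Omega_0\rangle$ to zero or to a single basis vector, up to sign. By Parseval's formula, $s_S$ and $s_{S'}$ are therefore orthogonal for $S\ne S'$.

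The same formula expresses $\int|s_S|^2d\mu_n$ as a sum over histories leading from $\Omega_0$ to $S$, read from the inner circle outwards. At a positive circle a finite set of empty sites is filled, with a factor $c_jx_j^k$ for the site $k$. At a negative circle a finite set of occupied sites is emptied, with factors $c_jx_j^{-k}$. The orderings of such a set cancel $N_j!$.

The sites evolve independently. So the sum equals $\prod_{k\in S}v_1(k)\prod_{k\notin S}v_0(k)$, where $v(k)$ is the vector (\ref{fin}). The product converges, because $v_0(k)-1$ and $v_1(-k)-1$ are $O(\max_j(x_{j+1}/x_j)^k)$ as $k\to+\infty$. This proves (\ref{rep}). Other $l$ follow by a shift. For a limit with $0<w<\infty$, normalize the measures, which is possible by Lemma \ref{L2}, and apply Lemma \ref{L1}. \qed

Both representations of \cite{Or} that we mentioned are special cases. Positive charges alone give the normal matrix model, and (\ref{cf}) with $c_2\to\infty$ gives a constant $r$.

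{\bf Continuous fugacities}. Let $t=\log|z|^2$. For integrable real functions $m_\pm(t)$ define
\begin{equation}\label{dirac}
g_t=\begin{pmatrix}A&B\\C&D\end{pmatrix},\quad \partial_tg_t=-g_tV_k,\quad g_0=1,\quad
V_k=\begin{pmatrix}0&m_+e^{kt}\\m_-e^{-kt}&0\end{pmatrix},\quad t\le0 .
\end{equation}
Then $\det g_t=1$. If $m_\pm\ge0$, then $g_t$ is a limit of ordered products of matrices $E_\pm$ with $e^t\le x\le1$. In particular $g_t\omega_l$ is a plasma weight.

\subsection{Two moment sequences}

Let $\nu_\pm$ be nonzero positive measures on $(0,\infty)$ with finite moments. Put
\begin{equation}\label{FG}
F(\kappa)=\int x^\kappa d\nu_+,\qquad G(\kappa)=\int x^{-\kappa-1}d\nu_-,\qquad
w(k)=\begin{cases}F(k),&k\ge0,\\1/G(k),&k<0.\end{cases}
\end{equation}

\begin{prop}\label{P2}
If $F(\kappa_0)G(\kappa_0)\le1$ for some $\kappa_0\in[-1,0]$, then $w$ is representable. If $\nu_\pm$ have bounded support and square integrable densities, this condition is also necessary.
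\end{prop}

Necessity is proved in Subsection \ref{nec}. For sufficiency we use a two-sided form of Schur's algorithm.

\medskip\pf Restrict $\nu_\pm$ to a large compact subset of $(0,\infty)$, decrease them slightly, and move their mass to a fine lattice $q^{\Z}$, $q<1$. By Lemma \ref{L1} it is enough to treat this case. So we may assume that
\[
F=\sum_ya_yy^\kappa,\qquad G=\sum_yb_yy^{-\kappa},\qquad a_y,b_y\ge0,\qquad y\in\{x,qx,q^2x,\dots\},
\]
and that $F(\kappa_0)G(\kappa_0)<1$ for some $\kappa_0\in(-1,0)$. Replace $(F,G)$ by
\[
F-a_xx^\kappa,\qquad \frac{G}{1-a_xx^\kappa G}=\sum_{j\ge0}(a_xx^\kappa G)^jG .
\]
The new $G$ is a series of the same form with nonnegative coefficients, convergent for $\kappa\le\kappa_0$. The inequality at $\kappa_0$ persists, because the same number is subtracted from $F$ and from $1/G$. Next perform the reflected step, which removes the term $y=x$ from the new $G$. Both series now start at $y=qx$.

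After $j$ such pairs of steps we have series $F_j,G_j$ starting at $q^jx$, and an ordered product $g$ of matrices $E_\pm$, with
\[
F=g\cdot F_j\quad(\kappa\ge\kappa_0),\qquad 1/G=g\cdot(1/G_j)\quad(\kappa\le\kappa_0).
\]
The entries $A,B,C,D$ of $g$ are nonnegative, and $A,D\ge1$. At $\kappa_0$ we have $B/D\le F$ and $C/A\le G$. Since $AD-BC=1$, this gives $AD\le(1-FG)^{-1}$, and therefore
\[
F_j(\kappa_0)=\frac{DF-B}{A-CF}\le\frac{F}{(1-FG)^2}.
\]
Consequently, for $k\ge0$,
\[
0\le F(k)-\frac BD(k)=\frac{F_j}{D(CF_j+D)}\le F_j(k)\le(q^jx)^{k-\kappa_0}F_j(\kappa_0)\to0 .
\]
In the same way $C/A\to G$ for $k<0$. Thus $w=\lim g\,\omega_0$, and Proposition \ref{P1} applies. \qed

{\bf Example 1}. Let $r(k)=|k+z|$ with $0<z<1$. Then
\[
F=\Gamma(\kappa+1+z),\qquad G=\frac{\Gamma(-\kappa-z)}{\Gamma(z)\Gamma(1-z)},\qquad F(-1)G(-1)=1 .
\]
So the norms $|(z)_\lambda|$ come from a probability measure. For integer $z$ they are those of the Ginibre ensemble of size $|z|$. Multiplicative convolution of the measures $\nu_\pm$ extends this to $r(k)=\prod_j|k+z_j|$ with all $z_j\in(0,1)$.

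{\bf Example 2}. Let $r(k)=|k|/(|k|+1)$ for $k\ne0$, and $r(0)=c^2$. Here $\nu_\pm=c\,dx$ on $(0,1)$, and $FG=c^2/(|\kappa|(1+\kappa))$ for $-1<\kappa<0$. The scalar product is positive definite for all $c>0$, but it has a representing measure exactly when $r(0)\le1/4$.

\subsection{Rational $r$ of degree two}

\begin{prop}\label{P3}
Let $r$ be a ratio of real polynomials of degree at most two, finite and positive on $\Z$. Then $r$ is representable if and only if $r(k)\le r(\infty)$ for all $k\in\Z$. In particular every quadratic polynomial which is positive on $\Z$ is representable.
\end{prop}

\pf Necessity follows from Lemma \ref{L2}, with any $R>r(\infty)$.

For sufficiency, a constant $r$ has been treated above. If $r$ is not constant and $r(\infty)=1$, then $1-r\ge0$ must vanish at infinity to even order. After a shift and a reflection this means
\begin{equation}\label{rab}
r(k)=\frac{\kappa^2+a}{\kappa^2+b},\qquad\kappa=k+\sigma,\quad0\le\sigma\le\tfrac12,\quad-\sigma^2<a<b .
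\end{equation}
If $r(\infty)=\infty$, then $r$ is a quadratic polynomial, which is a limit of multiples of (\ref{rab}) as $b\to\infty$. By scaling and Lemma \ref{L1} it remains to treat (\ref{rab}) with $0<\sigma<1/2$.

{\bf Lax pair}. As in the theory of Painlev\'e equations, we make (\ref{dirac}) compatible with a difference equation in $k$. For $t\le0$ consider the system
\begin{equation}\label{ode}
y''=v\,(e^tT-P),\qquad P'=-2e^tvy',\qquad T'=2vy',\qquad v=\frac{y}{1-e^t}.
\end{equation}
Put $m_+=ve^{(\sigma+1)t}$, $m_-=ve^{-\sigma t}$ and
\[
\mathcal L_k=\begin{pmatrix}\kappa^2+P&e^{\kappa t}(y'-\kappa y)\\-e^{-\kappa t}(y'+\kappa y)&\kappa^2+T\end{pmatrix}.
\]
Comparison of the four entries shows that (\ref{ode}) implies
\begin{equation}\label{lax}
\partial_t\mathcal L_k=V_k\mathcal L_k-\mathcal L_kV_{k-1}.
\end{equation}
For $\eta\ge0$ take the initial data $y(0)=0$ and
\[
y'(0)=-(b-a)\cosh\eta\sinh\eta,\quad P(0)=a-(b-a)\sinh^2\eta,\quad T(0)=a+b-P(0).
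\]
They are chosen so that
\begin{equation}\label{edge}
g\,\mathcal L_k(0)\,g^{-1}=\begin{pmatrix}\kappa^2+a&0\\0&\kappa^2+b\end{pmatrix},\qquad
g=\begin{pmatrix}\cosh\eta&\sinh\eta\\\sinh\eta&\cosh\eta\end{pmatrix}.
\end{equation}
Note that $g=E_+(\tanh\frac\eta2,1)E_-(\sinh\eta,1)E_+(\tanh\frac\eta2,1)$.

Since $v=\frac t{1-e^t}\int_0^1y'(\theta t)d\theta$, the problem is a regular Volterra equation for $y',P,T$. Its solution depends continuously on $\eta$. By (\ref{lax}), $\det\mathcal L_k$ does not depend on $t$, which gives
\begin{equation}\label{ints}
T=y^2+a+b-P,\qquad y'^2=(P-a)(P-b)-Py^2 .
\end{equation}

{\bf Choice of $\eta$}. Let $\eta>0$ and let $t$ decrease from $0$. As long as $y>0$ we have $P<a$. Indeed, if $a>0$, then $P=a$ contradicts (\ref{ints}). If $a\le0$, then (\ref{ints}) keeps $y'<0$ while $P<a$, so $P$ decreases with $t$.

As long as also $P\ge-\sigma^2$, formula (\ref{ints}) gives $|y'|\le c+\sigma y$, where $c^2=(\sigma^2+a)(\sigma^2+b)$. Hence, uniformly in $\eta$,
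\begin{equation}\label{bounds}
y,\ y',\ v=O(e^{-\sigma t}),\qquad P'=O(e^{(1-2\sigma)t}).
\end{equation}

Let $\mathcal N$ be the set of $\eta>0$ for which $P$ falls below $-\sigma^2$ while $y$ is still positive. It is open. It contains every $\eta$ with $P(0)\le-\sigma^2$, because $P'(0)=2y'(0)^2>0$. Thus $\eta_*=\inf\mathcal N$ is not in $\mathcal N$.

Take $\eta_j\in\mathcal N$ tending to $\eta_*$, and let $t_j<0$ be the first point where $P=-\sigma^2$. We may assume $t_j\to t_\infty\in[-\infty,0)$. By (\ref{bounds}) the solution for $\eta_*$ exists down to $t_\infty$, has $y\ge0$, and satisfies $P\to-\sigma^2$ there. So $\eta_*>0$, since $\eta=0$ gives $P\equiv a$. Also $y>0$ on $(t_\infty,0)$, since a double zero would force $y\equiv0$.

Suppose that $t_\infty$ is finite. From $P'(t_j)\ge0$ we get $y'(t_\infty)\le0$, and by (\ref{ints}) the inequality is strict. Then $y(t_\infty)>0$ and $P'(t_\infty)>0$, so $\eta_*\in\mathcal N$, a contradiction. Thus for $\eta=\eta_*$ we have $y>0$ and (\ref{bounds}) on $(-\infty,0)$, and $P(-\infty)=-\sigma^2$.

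{\bf The weight}. Now $m_\pm>0$, $m_+=O(e^t)$ and $m_-=O(e^{-2\sigma t})$. Start the equation $\partial_tu=V_ku$ from $\omega_0(k)$ at a point tending to $-\infty$. The Volterra series converges, and the limit $u(k,t)$ satisfies
\[
u=\begin{pmatrix}O(e^{(k+1)t})\\1+o(1)\end{pmatrix}\quad(k\ge0),\qquad
u=\begin{pmatrix}1+o(1)\\O(e^{-(k+2\sigma)t})\end{pmatrix}\quad(k<0)
\]
as $t\to-\infty$. By (\ref{lax}) the vector $\mathcal L_ku(k-1,t)$ solves the same equation as $u(k,t)$, so their determinant is constant. We have
\[
\mathcal L_k=\begin{pmatrix}k(k+2\sigma)+o(1)&O(e^{kt})\\O(e^{-(k+2\sigma)t})&O(e^{-2\sigma t})\end{pmatrix}.
\]
Since $2\sigma<1$, the determinant tends to zero in each of the cases $k\ge1$, $k=0$, $k\le-1$. The case $k=0$ uses the vanishing of $k(k+2\sigma)$. So the two vectors are proportional. By (\ref{edge}) the plasma weight given by $g\,u(k,0)$ satisfies $w(k)=r(k)w(k-1)$. \qed

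{\bf Example 3}. Let $r(k)=(k+z)(k+z')$, where either $z'=\bar z\notin\Z$, or $z,z'$ lie between the same two consecutive integers. These are the principal and complementary series of the $z$-measures \cite{BO}. We obtain a probability measure with
\[
\int s_\lambda\bar s_{\tilde\lambda}\,d\mu=\delta_{\lambda\tilde\lambda}\,(z)_\lambda(z')_\lambda .
\]
For positive integers $z,z'$, these are the moments of the eigenvalues of a product of Ginibre matrices of sizes $z\times z'$ and $z'\times z$. Thus that ensemble has a positive continuation to complex conjugate sizes.

\section{The converse}

We say that $w$ has {\em square integrable tails} if, for some $K,R$ and real $\rho_\pm\in L^2(0,R)$,
\[
w(K+j)=\int_0^Rx^j\rho_+dx,\qquad\frac1{w(-K-j)}=\int_0^Rx^j\rho_-dx,\qquad j\ge0 .
\]
The functions $\rho_\pm$ may change sign, and the other values of $w$ are arbitrary.

\begin{prop}\label{P4}
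Let $0<w<\infty$ have square integrable tails. Then $w$ is representable if and only if it is a plasma weight.
\end{prop}

One direction is Proposition \ref{P1}. For the other we recover the fugacities by inverse scattering. We then show that conditioning on a small value of one high power sum removes an outer layer of the plasma. Conditioning preserves positivity, and this will force $m_\pm\ge0$.

\subsection{Gelfand--Levitan--Marchenko equations}

The method of this subsection is standard \cite{AKNS,GS}. We derive the facts we need.

Let $\E_+$ consist of the functions $\int_{-\infty}^0e^{\kappa u}f(u)du$, considered for large ${\rm Re}\,\kappa$, where $f$ is real and $e^{Lu}f\in L^2$ for some $L$. Let $\E_-$ be its image under $\kappa\to-\kappa$. These are algebras, and $1+\E_\pm$ are groups. After scaling to $R=1$, the hypothesis says that $w(k)=F(k)$ and $1/w(-k)=G(-k)$ for large $k$, where
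\[
F=\int e^{\kappa t}f_+(t)dt\in\E_+,\qquad G=\int e^{-\kappa t}f_-(t)dt\in\E_-,\qquad f_\pm(t)=0\ \ (t>0).
\]

For $t\le0$ let $\mathcal H_\pm$ be the operators on $L^2(0,\infty)$ with kernels $f_\pm(t+u+v)$, and put $\Delta(t)=\det(1-\mathcal H_+\mathcal H_-)$. Let $t_*\ge-\infty$ be the largest zero of $\Delta$. For $t>t_*$ the system
\begin{equation}\label{glm}
\begin{split}
\phi(u)&=c_0f_+(t+u)+\int_0^\infty f_+(t+u+v)\chi(v)dv,\\
\chi(u)&=c_1f_-(t+u)+\int_0^\infty f_-(t+u+v)\phi(v)dv
\end{split}
\end{equation}
has a unique solution in $L^2(0,|t|)$. The right sides extend it to $u\le0$. Denote by $(\phi_1,\chi_1)$ and $(\phi_2,\chi_2)$ the solutions for $(c_1,c_0)=(1,0)$ and $(0,1)$. Put $m_+(t)=\phi_2(0)$, $m_-(t)=\chi_1(0)$ and
\begin{equation}\label{form}
g_t=\begin{pmatrix}1+\int_0^{|t|}e^{\kappa u}\phi_1du&e^{t\kappa}\int_0^{|t|}e^{\kappa u}\phi_2du\\[1mm]
e^{-t\kappa}\int_0^{|t|}e^{-\kappa u}\chi_1du&1+\int_0^{|t|}e^{-\kappa u}\chi_2du\end{pmatrix}.
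\end{equation}

This matrix solves (\ref{dirac}) with $k=\kappa$. Indeed, for smooth $f_\pm$ an integration by parts shows that $((\partial_t-\partial_u)\phi_2,\partial_t\chi_2)$ solves (\ref{glm}) with $(c_1,c_0)=(-m_+,0)$. This gives the second column of (\ref{dirac}), and the first is symmetric. The general case follows by approximation in $L^2$, under which the continuous functions $m_\pm-f_\pm$ converge locally uniformly.

Conversely, iteration of (\ref{dirac}) with $m_\pm\in L^2$ produces a matrix of the form (\ref{form}). Its kernels have $L^1$ norms at most $\exp\int_t^0(|m_+|+|m_-|)$, and they are nonnegative if $m_\pm\ge0$.

The kernel of $\mathcal H_+\mathcal H_-$ is a fixed continuous function of $(t+u,t+u')$. So $\Delta'/\Delta$ is the corner value of the resolvent kernel:
\begin{equation}\label{logder}
\frac{\Delta'(t)}{\Delta(t)}=\phi_1(0)=\int_0^\infty f_+(t+v)\chi_1(v)dv .
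\end{equation}
It is continuous and vanishes at $t=0$.

The Laplace transform of (\ref{glm}) reads
\begin{equation}\label{rh}
\begin{aligned}
DF-B&=e^{t\kappa}\int_{-\infty}^0e^{\kappa u}\phi_2\,du,&A-CF&=1-\int_{-\infty}^0e^{\kappa u}\phi_1\,du,\\
AG-C&=e^{-t\kappa}\int_{-\infty}^0e^{-\kappa u}\chi_1\,du,&D-BG&=1-\int_{-\infty}^0e^{-\kappa u}\chi_2\,du .
\end{aligned}
\end{equation}
Thus $g_t$ is the only matrix of the form (\ref{form}) for which these four functions lie in $e^{\pm t\kappa}\E_\pm$ and $1+\E_\pm$ respectively.

Define the weight $w_t=g_t^{-1}w$. By (\ref{rh}) it has square integrable tails with $R=e^t$, so the construction can be repeated starting from $w_t$. The product of $g_t$ and the resulting matrix solves (\ref{dirac}) with the concatenated potentials. It has the characteristic property just stated, because $1+\E_\pm$ are groups. Hence repeating the construction continues the same family $w_t$.

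\subsection{Removal of a layer}

\begin{lemma}\label{L4}
If $w$ is representable and has square integrable tails with $R=1$, then $w_t$ is representable for all sufficiently small $t<0$.
\end{lemma}

\pf By (\ref{logder}) we may take $t$ so small that $|\Delta'/\Delta|\le1/2$ on $[2t,0]$. Put $X_0=e^{-Mt}$ and consider the positive measures $W_Md\mu_n$, where
\begin{equation}\label{WM}
W_M=X_0\,e^{-X_0|p_M|^2}=\int e^{\zeta p_M-\bar\zeta\bar p_M}e^{-|\zeta|^2/X_0}\frac{d^2\zeta}\pi .
\end{equation}

Fix a large half-integer $L$, let $M>2L$, and consider diagrams $S$ which agree with $\Omega_0$ outside $(-L,L)$. We split the sites into residue classes modulo $M$, as in Littlewood's quotient of a partition \cite{Mac} and in Rains' work on powers of unitary matrices \cite{Ra}. Each class of $S$ is a half-line. The operator $H_{-M}$ is a sum of $M$ commuting operators, each acting on one class as $p_1$. We have
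\[
e^{\zeta p_1}=\sum_\lambda\zeta^{|\lambda|}b_\lambda s_\lambda,\qquad
b_\lambda=\det\Big(\frac1{\alpha_i+\beta_j+1}\Big)\prod_i\frac1{\alpha_i!\,\beta_i!}.
\]
The series $e^{\zeta p_M}s_S$ converges in $L^2(\mu_n)$, because $w(k)$ and $1/w(-k)$ are bounded for large $k$. The number of particles in each class is conserved, so different $s_S$ remain orthogonal with respect to $W_Md\mu_n$.

With $X=|\zeta|^2$ put
\begin{equation}\label{T}
\T(k)=\sum_\lambda(-X)^{|\lambda|}b_\lambda^2\prod_i\frac{w(k+M\alpha_i)}{w(k-M-M\beta_i)} .
\end{equation}
Then $J_S(X)=\int e^{\zeta p_M-\bar\zeta\bar p_M}|s_S|^2d\mu_n$ factorizes over the classes:
\begin{equation}\label{fact}
J_S(X)=\prod_{L<k<M-L}\T(k)\prod_{|k|<L,\ k\notin S}u_0(k)\T(k)\prod_{|k|<L,\ k\in S}u_1(k)\T(k+M).
\end{equation}
The factors with $|k|<L$ are linear forms in $u(k)$, so they make sense for $w(k)=0,\infty$ too.

Write $X=e^{-M\theta}$ with $2t\le\theta\le0$, and let $M\to\infty$. We use Lemma \ref{LA} of the Appendix. For $L$ large enough, the first product in (\ref{fact}) is positive and equals $\Delta(\theta)^Me^{o(M)}$. The remaining factors converge to
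\[
\Delta(\theta)^{2L}\prod_{|k|<L,\ k\notin S}\tilde u_0(k)\prod_{|k|<L,\ k\in S}\tilde u_1(k),\qquad\tilde u=g_\theta^{-1}u .
\]
Both statements are uniform in $\theta$.

By (\ref{WM}), $\int W_M|s_S|^2d\mu_n=\int_0^\infty e^{-X/X_0}J_S(X)dX$. Since $|J_S|\le U(S)$, the range outside $[1,X_0^2]$ contributes $O(1)$. In the remaining range the factors independent of $S$ form the positive measure
\[
\exp\big(M(\log\Delta(\theta)-\theta)+o(M)-e^{M(t-\theta)}\big)\,d\theta .
\]
The function $\log\Delta(\theta)-\theta$ is strictly decreasing on $[2t,0]$ and vanishes at $0$. So the mass of this measure tends to infinity and concentrates at $\theta=t$.

Let $U_t$ correspond to $w_t$, and fix $S'$ with $U_t(S')\ne0$. For any $S$, with $n,n'$ the charges of $S,S'$, we may choose $L$ large enough for both and conclude that
\[
\frac{\int W_M|s_S|^2d\mu_n}{\int W_M|s_{S'}|^2d\mu_{n'}}\longrightarrow\frac{U_t(S)}{U_t(S')}.
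\]
Lemma \ref{L1} completes the proof. \qed

\subsection{Proof of Proposition \ref{P4}}

Let $w$ be representable. By Lemma \ref{L4}, applied to $w_t$ after scaling, representability propagates from any $t>t_*$ to slightly smaller values. It passes to limits in $t>t_*$ by Lemma \ref{L1}, since (\ref{rh}) shows that the numbers $U_t(S)$ can be chosen locally continuous in $t$. So all $w_t$ with $t>t_*$ are representable, and in particular nonnegative.

At a Lebesgue point $t$ of $f_+$, formula (\ref{rh}) gives $ke^{-tk}w_t(k)\to m_+(t)$ as $k\to+\infty$. Hence $m_+\ge0$ almost everywhere, and likewise $m_-\ge0$.

The intervals $g_t(k)[0,\infty]=[B/D,A/C]$ decrease as $t$ decreases, and they contain $w(k)$. Call $k$ {\em regular} if
\[
\int_{t_*}^0(m_+e^{kt}+m_-e^{-kt})\,dt<\infty .
\]
For regular $k$ the matrix $g_t(k)$ converges as $t\to t_*$. Otherwise $B$ or $C$ tends to infinity. The interval has length $1/(CD)$ and its reciprocal has length $1/(AB)$, so it shrinks to $w(k)$.

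Suppose $t_*$ is finite. If some $k$ were regular, $m_\pm$ would be integrable and $\chi_1$ would be bounded in $L^1(0,|t|)$. By (\ref{glm}) it would be bounded in $L^2$ as well, since $\phi_1$ is also bounded in $L^1$. Then (\ref{logder}) would be bounded, contradicting $\Delta(t_*)=0$. So no $k$ is regular, and $w=\lim g_t\omega_0$.

Suppose $t_*=-\infty$. Let $\tilde w\in[0,\infty]^{\Z}$ be a limit point of $w_t$. Then $g_t\tilde w\to w$, at regular sites by continuity and at the others because the intervals shrink. Lemma \ref{L2} with $R=e^t$ shows that $\tilde w(k)=0$ whenever $\tilde w(k-1)<\infty$. So $\tilde w$ is $(\dots,\infty,\infty,c,0,0,\dots)$, or is identically $0$ or $\infty$. In each case it is a limit of weights $\omega_l+c\,x^{k-l}$ with $x\to0$. Hence every $g_t\tilde w$ is a plasma weight, and so is $w$. \qed

\subsection{Necessity in Proposition \ref{P2}}\label{nec}

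The weight (\ref{FG}) now has square integrable tails with $f_\pm\ge0$; scaling to $R=1$ does not change $FG$. Assume that it is representable. Then $m_\pm\ge0$, so all the functions $\phi_i,\chi_i$ are nonnegative.

{\bf Finite $t_*$}. Here $B/D\to w$ at every site. Put $\Phi_\kappa(t)=\int_{-\infty}^te^{\kappa u}f_+du$ and $d\pi_t=\delta_0+\chi_2\,dv$ on $[0,|t|]$. By (\ref{rh}),
\[
F(\kappa)-\frac BD(\kappa)=\frac{\int e^{-\kappa v}\Phi_\kappa(t+v)\,d\pi_t(v)}{\int e^{-\kappa v}d\pi_t(v)} .
\]
At $\kappa=0$ this tends to zero. So $f_+$ vanishes below $t_*$, and $\Phi_{-1}\le e^{|t_*|}\Phi_0$. As $v$ is bounded, the expression tends to zero at $\kappa=-1$ too. Thus $F(-1)=w(-1)$, that is, $F(-1)G(-1)=1$.

{\bf Infinite $t_*$}. Consider walks from $0$ with the step density $\pi(u)=\int f_+(t+u)f_-(t)dt$. Its transform is $\int e^{\kappa u}\pi\,du=F(\kappa)G(\kappa)$. Elimination of $\chi_1$ from (\ref{glm}) gives
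\[
\phi_1(u)=\pi_t(u|0)+\int_0^\infty\pi_t(u|u')\phi_1(u')du',
\]
where $\pi_t(u|u')=\int_0^\infty f_+(t+u+v)f_-(t+u'+v)dv$ increases to $\pi(u-u')$ as $t\to-\infty$. From $w(0)\le A/C$ and (\ref{rh}) we get $\int_{-\infty}^0\phi_1du\le1$. Iterate the equation and let $t\to-\infty$. It follows that the walks stopped at their first entry into $(-\infty,0)$ have total weight at most $1$. Similarly $w(-1)\ge B/D$ gives the same bound for the step density $e^{-u}\pi(u)$ and the first entry into $(0,\infty)$.

Both bounds persist for $\pi_N=\min(\pi,N){\bf 1}_{[-N,N]}$. Write $\hat\pi_N$ for its transform, and $a_j$ for the weight of first entry into $(-\infty,0)$ at step $j$. The theorems of Sparre Andersen \cite[XII.7]{Fe} and Cram\'er \cite[Theorem 2.2.3]{DZ} state that
\[
-\log\Big(1-\sum_ja_jq^j\Big)=\sum_j\frac{q^j}j\int_{-\infty}^0\pi_N^{*j}du,\qquad
\lim_j\Big(\int_{-\infty}^0\pi_N^{*j}du\Big)^{1/j}=\inf_{\kappa\le0}\hat\pi_N(\kappa).
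\]
The first series is finite for $0<q<1$, so $\inf_{\kappa\le0}\hat\pi_N\le1$. The second bound gives $\inf_{\kappa\ge-1}\hat\pi_N\le1$. By convexity the compact set $\{\kappa\in[-1,0]:\hat\pi_N\le1\}$ is nonempty. These sets decrease with $N$, and at a common point $FG\le1$. \qed

\subsection{A conjecture}\label{conj}

The hypothesis of Proposition \ref{P4} excludes tails with atoms, such as those of constant $r$. We expect that it can be dropped, but have no proof.

{\bf Conjecture.} A bounded positive function $r$ is representable if and only if its weight is a plasma weight.

\appendix
\section{Appendix. Asymptotics of the series $\T(k)$}

\begin{lemma}\label{LA}
Let $X=e^{-M\theta}$ in (\ref{T}). The following limits hold uniformly for $\theta$ in compact subsets of $(t_*,0]$.

(a) $\T(k)\to\Delta(\theta)$ as $\min(k,M-k)\to\infty$.

(b) For fixed $k$ and $M\to\infty$, with $A,B,C,D$ the entries of $g_\theta(k)$,
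\[
u_0\T(k)\to\Delta(\theta)(Au_0-Cu_1),\qquad u_1\T(k+M)\to\Delta(\theta)(Du_1-Bu_0).
\]
\end{lemma}

\pf Fix a half-integer $L_0$ such that $e^{(L_0-1)t}f_\pm\in L^2$ and $F,G$ give $w$ outside $(-L_0,L_0)$. Let $\ell_\pm=\pm L_0+i\mathbb R$. Integrals over these lines are taken upwards, against $d\kappa/2\pi i$. Put
\[
\hat F=e^{-\theta\kappa}F,\qquad\hat G=e^{\theta\kappa}G,\qquad
\gamma(\kappa)=\frac{\Gamma(z)}{\Gamma(1-z)},\quad z=\frac{k-\kappa}M .
\]
For $-L_0<k<M-L_0$ the residue theorem gives
\begin{align*}
\sum_{\alpha\ge0,\ k+M\alpha>L_0}\frac{(-X)^\alpha}{\alpha!^2}(F\varphi)(k+M\alpha)&=\frac{e^{\theta k}}M\int_{\ell_+}\gamma\hat F\varphi,\\
\sum_{\beta\ge0}\frac{(-X)^{\beta+1}}{\beta!^2}(G\varphi)(k-M-M\beta)&=-\frac{e^{-\theta k}}M\int_{\ell_-}\gamma^{-1}\hat G\varphi ,
\end{align*}
if $\varphi$ is holomorphic and $O(\kappa^{-2})$ in the corresponding half-plane. The closing arcs are taken midway between the poles. On them Stirling's formula bounds the Gamma factor together with the power of $X$ by $O(|z|^{1-\epsilon})$, so they do not contribute.

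Apply these formulae to each $\alpha_i$ and $\beta_i$ in (\ref{T}), using $\alpha+\beta+1=(\kappa-\kappa')/M$.

(a) For $L_0<k<M-L_0$ we obtain
\begin{equation}\label{fred}
\T(k)=\sum_{d\ge0}\frac{(-1)^d}{d!^2}\int_{\ell_+^d}\int_{\ell_-^d}
\det\Big(\frac1{\kappa_i-\kappa_j'}\Big)^2\prod_i\hat F(\kappa_i)\hat G(\kappa_i')\frac{\gamma(\kappa_i)}{\gamma(\kappa_i')} .
\end{equation}
This is the Fredholm determinant $\det(1-QQ^T)$ of the kernel
\[
Q(\kappa,\kappa')=\frac{(\hat F\gamma)^{1/2}(\kappa)\,(\hat G/\gamma)^{1/2}(\kappa')}{\kappa-\kappa'} .
\]
Between the two lines, $z=x+iy$ satisfies $\frac1{2M}\le x\le1-\frac1{2M}$. The function
\[
\Xi=\frac{d\log\gamma}{dz}=\frac{\Gamma'}\Gamma(z)+\frac{\Gamma'}\Gamma(1-z)
\]
satisfies ${\rm Re}\,\Xi\ge-4M-2$ there. Its imaginary part is an alternating series with decreasing terms:
\[
|{\rm Im}\,\Xi|=\Big|\sum_{j\ge0}\Big(\frac y{(j+x)^2+y^2}-\frac y{(j+1-x)^2+y^2}\Big)\Big|\le\frac{|y|}{(2M)^{-2}+y^2}.
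\]
Let $\xi,\xi'$ be the imaginary parts of $\kappa,\kappa'$, and put $[\xi]=|\frac12+i\xi|$. Integration of the two estimates gives $|\gamma(\kappa)/\gamma(\kappa')|\le e^{12L_0}\max([\xi]/[\xi'],[\xi']/[\xi])$. Hence, uniformly in $k$ and $M$,
\begin{equation}\label{major}
|Q|^2\le{\rm const}\,|F(\kappa)G(\kappa')|\Big(\frac1{1+|\xi-\xi'|^2}+\frac{[\xi]^{-1}+[\xi']^{-1}}{1+|\xi-\xi'|}\Big).
\end{equation}
This is integrable by the Cauchy--Schwarz inequality.

For fixed $\kappa,\kappa'$ we have $\Xi/M\to0$ on the segment joining them, so $\gamma(\kappa)/\gamma(\kappa')\to1$. By dominated convergence $Q$ converges in the Hilbert--Schmidt norm, and (\ref{fred}) tends to the same series without $\gamma$. That series is $\det(1-N_0)$, where $N_0$ acts on $L^2(\ell_-)$ by
\[
(N_0Y)(\kappa')=\hat G(\kappa')\int_{\ell_+}\frac{\hat F(\kappa)\,Y^\sharp(\kappa)}{\kappa-\kappa'},\qquad
Y^\sharp(\kappa)=\int_{\ell_-}\frac{Y(\kappa'')}{\kappa-\kappa''}.
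\]
The substitution $(\kappa-\kappa')^{-1}=\int_0^\infty e^{-u(\kappa-\kappa')}du$ turns the traces of the powers of $N_0$ into those of $\mathcal H_+\mathcal H_-$. So the limit is $\Delta(\theta)$.

(b) Increase $L_0$ so that $|k|<L_0$. Both sides are linear in $u(k)$, so we may take $u_0=1$. Now the term $\alpha=0$ is not covered by the contour integral. We get (\ref{fred}) with $\gamma/M$ in place of $\gamma$, and with a point mass $w(k)e^{-\theta k}$ at $\kappa=k$ added to the measure $\hat F\gamma/M$ on $\ell_+$.

We have $z\gamma=\Gamma(1+z)/\Gamma(1-z)$, whose modulus is comparable to $(1+|y|)^{2x}$. It is bounded on $\ell_+$, where $x<0$, and its inverse is bounded on $\ell_-$, where $x>0$. Therefore (\ref{major}) still holds, and $\gamma/M\to(k-\kappa)^{-1}$. So $\T(k)\to\det(1-N)$, where
\[
(NY)(\kappa')=\hat G(\kappa')\Big(w(k)e^{-\theta k}\,Y^\sharp(k)+\int_{\ell_+}\frac{(k-\kappa')\hat F(\kappa)Y^\sharp(\kappa)}{(k-\kappa)(\kappa-\kappa')}\Big).
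\]
Since
\[
\frac{k-\kappa'}{(k-\kappa)(\kappa-\kappa')}=\frac1{\kappa-\kappa'}-\frac1{\kappa-k},
\]
the operator $N-N_0$ has rank one. With $Y=(1-N_0)^{-1}\hat G$ we obtain
\[
\det(1-N)=\Delta(\theta)\Big(1+\int_{\ell_+}\frac{\hat FY^\sharp}{\kappa-k}-w(k)e^{-\theta k}\,Y^\sharp(k)\Big).
\]
The equation for $Y$ is the Laplace transform of (\ref{glm}) with $(c_1,c_0)=(1,0)$. Thus $Y^\sharp=e^{\theta\kappa}C$ and $1+\int_{\ell_+}\hat FY^\sharp/(\kappa-k)=A(k)$. The bracket equals $A-Cw$, which proves the first limit. The second follows by the reflection $w(k)\to1/w(-k)$. \qed

\end{document}
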